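\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ind}{ind}
\title{The exact range of the Cantor-Bendixson rank in strata of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The directions of saddle connections of a meromorphic $1$-form with poles form a countable closed set. Tahar proved that its Cantor-Bendixson rank is at most $2g+2$ in genus $g$. We determine all the ranks that occur in every connected component of every stratum of positive genus. The maximum on a stratum is $2g$, $2g+1$ or $2g+2$, according to the number of poles and to whether the singularities can be divided into two balanced groups. Ranks above $2g$ occur in at most one connected component. In the others, the maximum is $2g-2$, $2g-1$ or $2g$, by an explicit rule involving the spin parity. Every smaller positive rank occurs. The proof turns nested invariant subsurfaces into a chain of simple closed curves.
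\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the stability conditions of Bridgeland and Smith \cite{BS}, the phases of stable objects are directions of saddle connections of a meromorphic differential. On a flat surface of finite area these directions are dense. When a pole makes the area infinite, they form a countable closed set \cite{Au,Ta1}, and the first invariant of such a set is its Cantor-Bendixson rank.

Aulicino \cite{Au} proved that this rank is finite, bounded it by the dimension of a stratum, and built square-tiled examples of arbitrarily large rank. Tahar \cite{Ta2} then proved that a meromorphic $1$-form of genus $g$ has rank at most $2g+2$. His bound becomes $2g+1$ if there is only one zero or only one pole, and $2g$ if both conditions hold. More recently, Aulicino, Masur, Pan and Su \cite[Appendix A]{AMPS} computed the rank of slit surfaces in hyperelliptic components. They expect the rank to govern the growth of the number of saddle connections in general.

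Tahar's bounds involve only the genus and the numbers of zeroes and poles. We show that the orders of the singularities and the connected component of the stratum also matter, and we find the exact set of ranks in each connected component. We assume throughout that $g\geq1$. In genus zero the rank is at most two, and the strata in which it can equal two are given by \cite[Corollary 2.4]{Ta1}.

As in \cite{Au,Ta2}, the starting point is that a large rank produces a long sequence of nested invariant subsurfaces. Instead of following their genera, we deform the surface to a normal form containing a chain of simple closed curves of index zero. The Gauss-Bonnet formula and the Arf invariant then give most of the obstructions, and Tahar's bounds are recovered along the way. Curves of index zero serve as topological substitutes for cylinders in \cite{CS}, and our criterion for hyperellipticity is close to the description of cylinder diagrams in \cite{Li}. The examples are staircases of squares, in the spirit of \cite{Au}, combined with the surgery of \cite{EMZ,KZ} that breaks up a zero.

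\section{Statement of main results}

Let $X$ be a compact Riemann surface of genus $g\geq1$ with a meromorphic $1$-form $\omega$. We write $\mu=(a_1,\dots,a_n,-b_1,\dots,-b_p)$ for the orders of its zeroes and poles, where $p\geq1$, and $\cH(\mu)$ for the corresponding stratum. We set $m=\sum b_j$, so that $m\geq2$ and $\sum a_i=2g-2+m$. The \emph{total order} of a group of singularities is the sum of their orders, poles being counted negatively. Directions are taken modulo $\pi$, and $\Theta=\Theta(X)$ is the set of directions of saddle connections.

\begin{defn}
Let $\Theta^{\star0}=\Theta$, and let $\Theta^{\star(k+1)}$ be the set of non-isolated points of $\Theta^{\star k}$. These sets are eventually empty \cite{Au}. The \emph{Cantor-Bendixson rank} of $X$ is the least $k$ such that $\Theta^{\star k}=\emptyset$.
\end{defn}

\begin{defn}
The pattern $\mu$ is \emph{balanced} in the following two cases:
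\begin{itemize}
\item $p=1$, and the zeroes can be divided into two groups, each of total order at least $g$;
\item $p\geq2$, and the singularities can be divided into two groups, each containing a pole and each of total order exactly $g-1$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:strata}
The largest Cantor-Bendixson rank in $\cH(\mu)$ is the following number $M(\mu)$:
\[
\begin{array}{c|cc}
 & \mu\text{ not balanced} & \mu\text{ balanced}\\ \hline
p=1 & 2g & 2g+1\\
p\geq2 & 2g+1 & 2g+2
\end{array}
\]
\end{thm}

A pattern with one zero is never balanced, so this contains the three bounds of \cite{Ta2}. It improves them for every unbalanced pattern with $n\geq2$. This is the case of $\cH(a,1,-b)$ when $g\geq2$, and of all strata with $n,p\geq2$ in which $g$ and all the orders are even.

The connected components of $\cH(\mu)$ were classified by Boissy, see Section \ref{sec:moduli}. For an integer $x$, let $T(x)$ be the class of $x(x+1)/2$ modulo $2$. It has period $4$, and $T(x)=T(x-1)+x$. We set
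\[
\varphi_0=T(g)\quad\text{if } m\geq3,\qquad\qquad \varphi_0=T(g-1)+p-1\quad\text{if } m=2.
\]

\begin{defn}
In genus one, a connected component is \emph{standard} if its rotation number is the greatest common divisor of the orders. In genus $g\geq2$, the \emph{standard} component of a stratum is the hyperelliptic component if there is one. Otherwise it is the component of parity $\varphi_0$ if the stratum is disconnected, and the whole stratum if it is connected.
\end{defn}

Below, $\varphi$ is the spin parity of a component. A condition on $\varphi$ always includes the requirement that the parity be defined.

\begin{thm}\label{thm:components}
The ranks of the surfaces in a connected component $\cC$ of $\cH(\mu)$ are exactly the integers $1,2,\dots,\rho(\cC)$. If $\cC$ is standard, then $\rho(\cC)=M(\mu)$. Otherwise $\rho(\cC)$ is as follows.
\begin{enumerate}
\item If $g=1$, then $\rho(\cC)=2$.
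\item If $g\geq2$ and $m\geq3$, then $\rho(\cC)=2g$, except that $\rho(\cC)=2g-1$ in two cases:
\begin{enumerate}
\item $g$ is even, $\varphi\neq\varphi_0$, and the singularities cannot be divided into two groups of total orders $g$ and $g-2$, each containing a pole;
\item $g$ is odd, $\varphi=\varphi_0$, $p=1$ and $m=4$.
\end{enumerate}
\item If $g\geq2$ and $m=2$, then $\rho(\cC)=2g+p-2$, except that $\rho(\cC)=2g+p-3$ if $g$ is odd, $\varphi\neq\varphi_0$, and no group of zeroes has total order $g-1$.
\end{enumerate}
\end{thm}

For instance, the hyperelliptic, odd and even components of $\cH(6,-2)$ have maximal ranks $6$, $5$ and $4$. The odd and even components of $\cH(8,2,-1,-1)$ have maximal ranks $11$ and $9$, where the bound of \cite{Ta2} is $12$.

\medskip
The paper is organized as follows.
\begin{itemize}
\item Section 3 collects the facts we use about strata and directional foliations.
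\item Section 4 relates the rank to nested invariant subsurfaces, shows that the ranks form an interval, and constructs the normal form.
\item Section 5 proves the upper bounds.
\item Section 6 constructs surfaces attaining them and completes both proofs.
\end{itemize}

\section{Translation structures defined by meromorphic differentials}

\subsection{Translation structures}
The form $\omega$ defines a translation structure on the complement $X^\circ$ of its zeroes and poles. A zero of order $a$ is a cone point of angle $(2a+2)\pi$. The \emph{index} $\ind\gamma$ of a smooth closed curve in $X^\circ$ is the number of turns made by its tangent vector. It vanishes if $\gamma$ is a closed leaf of a directional foliation, or is transverse to such a foliation. If a subsurface $S\subset X$ is bounded by smooth curves of $X^\circ$, the Gauss-Bonnet formula reads
\begin{equation}\label{eq:GB}
\text{total order of the singularities in }S=\sum_{\gamma\subset\partial S}\ind\gamma-\chi(S).
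\end{equation}

\subsection{Moduli space}\label{sec:moduli}
The periods of $\omega$ on the homology of $X\setminus\{\text{poles}\}$ relative to the zeroes are local coordinates on $\cH(\mu)$. We recall Theorems 1.1 and 1.2 of \cite{Bo}.

In genus one, let $N$ be the greatest common divisor of the orders. The \emph{rotation number} is $\gcd(\ind\gamma,\ind\gamma',N)$, where $\gamma,\gamma'$ are simple closed curves crossing once. It classifies the connected components. Every positive divisor of $N$ occurs, except $N$ itself when $n=p=1$.

Let $g\geq2$. The pattern is of \emph{hyperelliptic type} if the zeroes are $(2a)$ or $(a,a)$ and the poles are $(-2b)$ or $(-b,-b)$. Exactly in this case the stratum has a \emph{hyperelliptic component}. It consists of the surfaces having a holomorphic involution with $2g+2$ fixed points which sends $\omega$ to $-\omega$, exchanges the zeroes if there are two, and exchanges the poles if there are two.

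The pattern is of \emph{even type} if all zeroes are even and the poles are either all even or $(-1,-1)$. When all orders are even, $q(\gamma)=\ind\gamma+1$ for simple closed curves defines a quadratic form on $H_1(X;\mathbb Z/2)$, see \cite{KZ}. Its Arf invariant is the \emph{parity} $\varphi$. When the poles are $(-1,-1)$, one truncates the two half-infinite cylinders and glues them together, and $\varphi$ is the parity of the resulting surface of genus $g+1$.

A stratum which is not of even type has exactly one non-hyperelliptic component. A stratum of even type has one of each parity, unless $g=m=2$. In that case it has only one, whose parity differs from that of the hyperelliptic component.

We also use the surgery that \emph{breaks up a zero} $z$ of order $a'+a''$, see \cite[Section 8.1]{EMZ} and \cite[Section 3.1]{Bo}. Divide the cone at $z$ into two sectors of angles $(2a'+1)\pi$ and $(2a''+1)\pi$. The surgery modifies a small disk and replaces $z$ by two arbitrarily close zeroes $z',z''$ of orders $a',a''$. Given finitely many saddle connections leaving $z$ inside the two sectors, those of the first sector persist and leave from $z'$, and those of the second leave from $z''$.

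\subsection{Core and directional foliation}\label{sec:foliation}
The \emph{core} of $X$ is the convex hull of the zeroes, see \cite{HKK} and \cite[Section 4]{Ta1}. It is a compact set avoiding the poles. It contains all saddle connections, and a geodesic that leaves it never returns.

Fix a direction $\theta$. Cut $X^\circ$ along the saddle connections of direction $\theta$ and along the \emph{rays}, by which we mean the leaves of direction $\theta$ joining a zero to a pole. This gives finitely many open sets, the \emph{$\theta$-components}, see \cite{St}, \cite[Section 3]{BS} and \cite[Section 5]{Ta1}.
\begin{itemize}
\item Those of finite area are cylinders and minimal components. They lie in the core and are bounded by saddle connections.
\item Those of infinite area are strips, half-planes and half-infinite cylinders. A pole of order $-b$ is surrounded by $2b-2$ half-planes.
\end{itemize}
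Each side of a strip or of a cylinder contains a zero. The closure of a strip or of a component of finite area contains a saddle connection transverse to $\theta$.

If there is no vertical saddle connection, the vertical components are strips and half-planes, and each strip is crossed by exactly one saddle connection. The periods of these saddle connections can be changed arbitrarily, as long as their real parts do not vanish, without leaving the stratum, see \cite[Section 3.3]{Bo}.

\section{Invariant subsurfaces and Cantor-Bendixson rank}

\subsection{Flags}

\begin{defn}
An \emph{invariant subsurface} of direction $\theta$ is a nonempty open set $A\subset X^\circ$ of finite area whose boundary consists of zeroes and of saddle connections of direction $\theta$. We write $\Theta(A)$ for the set of directions of the saddle connections contained in $\overline A$. We call $A$ \emph{arithmetic} if, up to a linear map, these saddle connections have periods in $\mathbb Q[i]$.

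A \emph{flag of length $r$} is a sequence $A_1\subset\dots\subset A_r$ of invariant subsurfaces whose directions satisfy $\theta_j\neq\theta_{j+1}$. It is \emph{arithmetic} if $A_r$ is.
\end{defn}

Let $B_\theta$ be the set of points of $X^\circ$ that lie in the closure of no $\theta$-component of infinite area. It is either empty or an invariant subsurface. The next lemma replaces the $\omega$-limit sets of \cite{Au,Ta2}.

\begin{lem}\label{lem:local}
Let $\theta'\neq\theta$ be close enough to $\theta$. Every maximal segment of direction $\theta'$ in a $\theta$-component of infinite area leaves the core, and every leaf of direction $\theta'$ contained in the core lies in $B_\theta$. Consequently, if $\theta\in\Theta^{\star r}$ with $r\geq1$, then $B_\theta$ is the last term of a flag of length $r$.
\end{lem}

\begin{proof}
In a half-plane or a half-infinite cylinder, such a segment is infinite. In a strip it joins the two sides, and its length tends to infinity as $\theta'\to\theta$, whereas the core meets the strip in a bounded set. This proves the first claim. The second follows, since a leaf of direction $\theta'$ that meets the closure of a $\theta$-component at a regular point enters that component.

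Thus $B_\theta$ contains $B_{\theta'}$ and the interiors of the saddle connections of direction $\theta'$. The last claim follows by induction on $r$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $A$ be an arithmetic invariant subsurface of direction $\theta$. If $\Theta(A)^{\star k}$ contains a direction other than $\theta$, then $\theta\in\Theta(A)^{\star(k+1)}$. Consequently, a surface with an arithmetic flag of length $r$ has rank at least $r+1$.
\end{lem}

\begin{proof}
Since the periods are rational, the $\theta$-components in $A$ are cylinders with commensurable moduli. A suitable product of Dehn twists in them is an affine homeomorphism of $\overline A$, whose derivative is a nontrivial shear fixing $\theta$. This shear preserves each set $\Theta(A)^{\star j}$, and its iterates take any other direction to distinct directions converging to $\theta$. As $\theta\in\Theta(A)$, the first claim follows. For an arithmetic flag, induction gives $\theta_j\in\Theta(A_j)^{\star j}$ for all $j$.
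\end{proof}

\begin{lem}\label{lem:rational}
If a connected component $\cC$ contains a surface with a flag of length $r$, then it contains one whose periods all lie in $\mathbb Q[i]$ and whose flag is alternately horizontal and vertical.
\end{lem}

\begin{proof}
Rotate the surface so that $\theta_r$ is horizontal. For $j=r,r-1,\dots,2$ in turn, apply to $A_j$ a shear fixing $\theta_j$ that makes $\theta_{j-1}$ perpendicular to $\theta_j$, and leave the complement of $A_j$ unchanged. These are continuous deformations in the stratum, and they preserve the flag.

The saddle connections bounding the $A_j$ persist under small deformations, together with the regions they bound. The conditions that they stay horizontal or vertical define a rational linear subspace in period coordinates. We take a nearby rational point of this subspace.
\end{proof}

Let $\rho(\cC)$ be the largest rank in $\cC$. The three lemmas give the following.

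\begin{cor}\label{cor:flags}
For $r\geq1$, we have $\rho(\cC)\geq r+1$ if and only if some surface in $\cC$ has a flag of length $r$. The rank $\rho(\cC)$ is attained by a surface with periods in $\mathbb Q[i]$.
\end{cor}

\subsection{Collapsing horizontal components}

\begin{lem}\label{lem:collapse}
Suppose that $X$ has no vertical saddle connection. Let $U$ be a union of horizontal components that are strips or have finite area. There are a surface $X'$ in the same connected component and a continuous map $f:X\setminus\{\text{poles}\}\to X'$ with the following properties.

The map $f$ is a bijection on zeroes and embeds $U$ by translations. It identifies two points exactly when they are joined by a vertical path disjoint from $U$. The horizontal components of $X'$ are those of $f(U)$, half-planes and half-infinite cylinders.
\end{lem}

\begin{proof}
Let $\eta$ be equal to $\operatorname{Im}\omega$ on $U$ and to zero elsewhere. This form is closed because $U$ is bounded by horizontal leaves. For each saddle connection crossing a vertical strip, keep the real part of its period and replace the imaginary part by the period of $\eta$. By Section \ref{sec:foliation}, this defines a surface $(X',\omega')$, joined to $X$ by a straight path of periods. Integrating $\operatorname{Re}\omega+i\eta$ on each vertical strip and half-plane defines $f$.

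The set $f(U)$ is a union of horizontal components. By construction, $\operatorname{Im}\omega'$ has the same relative periods as its restriction to $f(U)$. Hence every saddle connection disjoint from $f(U)$ is horizontal. So there is no other horizontal strip, and no other horizontal component of finite area.
\end{proof}

\begin{prop}\label{prop:interval}
The ranks that occur in $\cC$ are exactly $1,\dots,\rho(\cC)$.
\end{prop}

\begin{proof}
A surface of positive genus has a saddle connection, so its rank is positive. Let $X\in\cC$ have rational periods and rank $\rho(\cC)$. Given $0\leq k<\rho(\cC)$, choose $\theta\in\Theta^{\star k}\setminus\Theta^{\star(k+1)}$. Choose also a direction $\theta'\notin\Theta$ to which Lemma \ref{lem:local} applies. After a linear map, $\theta$ is horizontal and $\theta'$ is vertical. Apply Lemma \ref{lem:collapse} to the union of the horizontal components of finite area.

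A vertical leaf that exits $B_\theta$ leaves the core, so it meets neither $B_\theta$ nor a zero afterwards. Hence $f$ does not glue the boundary of $B_\theta$ to itself along a segment, and it puts no new zero on this boundary. A non-horizontal saddle connection of $X'$ cannot enter a horizontal half-plane or half-infinite cylinder. Therefore $\Theta(X')=\Theta(B_\theta)\cup\{\theta\}$.

By Lemma \ref{lem:local}, this set agrees with $\Theta(X)$ near $\theta$. So $\theta$ belongs to $\Theta(X')^{\star k}$ but not to $\Theta(X')^{\star(k+1)}$. By Lemma \ref{lem:twist}, $\Theta(X')^{\star k}$ contains no other direction. Thus $X'$ has rank $k+1$.
\end{proof}

\subsection{Normal form}

\begin{defn}\label{def:normal}
Let $r\geq2$. A surface is in \emph{normal form of length $r$} if the following conditions hold.
\begin{itemize}
\item Apart from half-planes and half-infinite cylinders, its horizontal components are a strip $V_{r+1}$ and cylinders $V_{r-1},V_{r-3},\dots$, the last one being $V_1$ or $V_2$.
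\item For each $j\equiv r \pmod 2$ with $2\leq j\leq r$, there is a horizontal saddle connection $\sigma_j^+$ with $V_{j-1}$ below it and $V_{j+1}$ above it, and another one $\sigma_j^-$ with $V_{j+1}$ below it and $V_{j-1}$ above it.
\item If $r$ is odd, there is a horizontal saddle connection $\sigma_1$ with $V_2$ on both sides.
\end{itemize}
We call these $r$ saddle connections \emph{distinguished}.
\end{defn}

\begin{prop}\label{prop:normal}
If $\cC$ contains a surface with a flag of length $r\geq2$, then it contains a surface in normal form of length $r$.
\end{prop}

\begin{proof}
Take the surface given by Lemma \ref{lem:rational}. Its horizontal and vertical components of finite area are cylinders. Form a graph whose vertices are all the horizontal and vertical components, two of them being adjacent when they intersect. The graph is connected, because the components cover $X^\circ$ except for a discrete set.

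A $\theta_{j+1}$-component that meets $A_j$ is contained in $A_{j+1}$. So a $\theta_1$-cylinder in $A_1$ is at distance at least $r$ from the components of infinite area. Let $V_1,\dots,V_{r+1}$ be the last $r+1$ vertices of a shortest path from it to those components. Then $V_1,\dots,V_r$ are cylinders, and $V_i$ meets $V_j$, for $i\neq j$, exactly when $|i-j|=1$. The component $V_{r+1}$ is a strip, since it is crossed by closed leaves of $V_r$. After a rotation it is horizontal.

Let $U=V_{r+1}\cup V_{r-1}\cup\cdots$. If $V_j$ is vertical and $j\geq2$, a closed leaf of $V_j$ crosses $V_{j-1}$ and $V_{j+1}$, and no other component of $U$. It therefore contains a segment outside $U$, possibly of length zero, from the top of $V_{j-1}$ to the bottom of $V_{j+1}$. It contains another from the top of $V_{j+1}$ to the bottom of $V_{j-1}$. If $V_1$ is vertical, we likewise get a segment from the top of $V_2$ to its bottom.

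Open families of such vertical segments persist after a small shear fixing the horizontal direction. Choose this shear so that no vertical saddle connection remains, and apply Lemma \ref{lem:collapse} to $U$. The segments are contracted to points, which produces the required adjacencies. These occur along saddle connections because each involves the boundary of a cylinder.
\end{proof}

\section{Upper bounds}

\subsection{Chains of curves}\label{sec:chains}
A \emph{chain} is a sequence of simple closed curves in which consecutive curves cross once and the others are disjoint. If $\delta_1,\dots,\delta_{2h}$ is a chain, the pairs $(\delta_1+\delta_3+\dots+\delta_{2i-1},\,\delta_{2i})$ form a symplectic basis of its span modulo $2$. The Arf invariant of a quadratic form $q$ on this span is therefore
\begin{equation}\label{eq:arf}
\sum_{i=1}^h\big(q(\delta_1)+q(\delta_3)+\dots+q(\delta_{2i-1})\big)\,q(\delta_{2i}).
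\end{equation}
The same holds for homology classes with the same intersection numbers. If $q(\delta_i)=1$ for $i<2h$, the sum equals
\begin{equation}\label{eq:arf2}
T(h-1)+h\,q(\delta_{2h}).
\end{equation}

\begin{lem}\label{lem:chain}
Let $\delta_1,\dots,\delta_s$ be a chain on a closed oriented surface of genus $G$.
\begin{enumerate}
\item We have $s\leq2G+1$. If $s=2G+1$, the curves $\delta_1,\delta_3,\dots,\delta_s$ cut the surface into two planar parts, each bounded by all of them.
\item Let $s=2G-1$, and let $q$ be a quadratic form with $q(\delta_i)=1$ for $i<s$ and $q(\delta_s)\equiv G-1$. If the Arf invariant of $q$ is not $T(G-1)$, the curves $\delta_1,\delta_3,\dots,\delta_s$ cut the surface into two parts, each bounded by all of them, and one part is planar.
\end{enumerate}
\end{lem}

\begin{proof}
A chain of even length is independent in homology modulo $2$, so $s\leq2G+1$. Let $s$ be odd and $\xi=\delta_1+\delta_3+\dots+\delta_s$. Intersecting with the curves $\delta_{2i}$ shows that the only possible relation among $\delta_1,\delta_3,\dots,\delta_s$ is $\xi=0$. If it holds, these curves cut the surface into two parts, each bounded by all of them, whose genera add up to $G-(s-1)/2$.

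If $s=2G+1$, the relation holds because $G+1$ disjoint curves are dependent. In case (2) we have $q(\xi)=0$, and $\xi$ is orthogonal to $\delta_1,\dots,\delta_{s-1}$. If $\xi\neq0$, the orthogonal complement of these $2G-2$ curves has Arf invariant zero, and \eqref{eq:arf2} gives the total $T(G-1)$. So $\xi=0$.
\end{proof}

Let $X$ be in normal form of length $r$. For $j\equiv r+1\pmod 2$, let $c_j$ be the middle leaf of $V_j$. For the other $j\geq2$, let $c_j$ be a simple closed curve, transverse to the horizontal direction, which crosses $V_{j-1},\sigma_j^+,V_{j+1},\sigma_j^-$ once each. If $r$ is odd, let $c_1$ cross $V_2$ and $\sigma_1$ in the same way. Each $V_j$ is crossed by at most two of these curves, which can be drawn disjointly.

Then $c_1,\dots,c_r$ is a chain of curves of index zero. The line $c_{r+1}$ goes from a pole to a pole, crosses $c_r$ once, and misses the other curves. In two situations it closes up and extends the chain.

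\smallskip
\emph{Both ends of $c_{r+1}$ are at the same pole}, of order $-b$. This is automatic if $p=1$. Adding the pole makes $c_{r+1}$ a simple closed curve. Its two sides contain $2k+1$ and $2k'+1$ of the half-planes at this pole, where $k+k'=b-2$. Pushed off the pole to the first side, it has index $k+1$ as a boundary curve of that side. Hence $q(c_{r+1})\equiv k$ if all orders are even. Moreover, by \eqref{eq:GB}, a planar subsurface on the first side, bounded by $c_{r+1}$ and $t-1$ other curves of the chain, has in its interior singularities of total order
\begin{equation}\label{eq:GB2}
t+k-1.
\end{equation}

\emph{The poles are $(-1,-1)$.} Then $c_{r+1}$ joins the two poles. Truncate and glue the half-infinite cylinders so that $c_{r+1}$ becomes a closed leaf, and let $c_{r+2}$ be a waist curve of the glued cylinder. We get a chain $c_1,\dots,c_{r+2}$ of curves of index zero on a surface $Y$ of genus $g+1$.

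\subsection{Hyperelliptic rigidity}

\begin{lem}\label{lem:rigid}
Let $g\geq2$, let $\mu$ be of hyperelliptic type, and let $X$ be in normal form of length $r$. Suppose that $r=2g$, or that $r=2g-1$, $p=1$ and $k=k'$. Then $X$ lies in the hyperelliptic component.
\end{lem}

\begin{proof}
Suppose first that $r=2g$ and that both ends of $c_{r+1}$ are at the same pole. By Lemma \ref{lem:chain}(1) and \eqref{eq:GB2}, $X$ is cut into two parts of total orders $g+k$ and $g+k'$. Each part contains a zero, so $n=2$ and each contains exactly one. If $p=2$, the part containing the other pole has total order $a-b=g-1$, which is impossible. So $p=1$, and $k=k'$ because the two zeroes have the same order. Thus in all cases, either $p=1$ and $k=k'$, or $c_{r+1}$ joins two distinct poles.

There are $\sum(2a_i+2)$ horizontal directions at the zeroes. The boundaries of the half-planes and of the strip consist of $\sum(2b_j-2)+2$ rays and of saddle connections. Hence there are $2g+n+p-3$ horizontal saddle connections. They are all distinguished, except for a single one $\tau$ when $(r,n,p)=(2g,2,2)$ or $(2g-1,2,1)$.

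Call \emph{diagram} the list of the horizontal components, with the order in which saddle connections and rays appear on their sides. The surfaces with a given diagram are parametrized by lengths, heights and twists, subject only to the condition that the two sides of each cylinder have the same length. This set is convex. So it suffices to find one surface of the hyperelliptic component with the diagram of $X$.

Suppose that there is no $\tau$, and give length one to all the horizontal saddle connections. There is no half-infinite horizontal cylinder, and each half-plane is bounded by two rays. Each side of each $V_j$ contains at most two saddle connections. So every $V_j$ has a half-turn that exchanges the $\sigma_i^+$ and $\sigma_i^-$ on its boundary and preserves $\sigma_1$ if present, and these half-turns are compatible.

The half-planes form two sequences, each starting and ending at a ray of the strip. If $p=2$, they go around the two ends of the strip and both have length $2b-2$; when $b=1$, the two rays at each end are glued directly. If $p=1$, they lie above and below the strip and have lengths $2k+1=2k'+1$. In both cases the half-turn extends by exchanging the two sequences.

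The resulting involution sends $\omega$ to $-\omega$. It fixes two points in each cylinder, one in the strip, and the midpoint of $\sigma_1$ if $r$ is odd, which makes $r+1$ points. It also fixes the pole if $p=1$ and the zero if $n=1$. This gives $2g+2$ fixed points, so there are no others, and the surface is in the hyperelliptic component.

Suppose now that $\tau$ exists. It lies in the complement of $c_1\cup\dots\cup c_{r+1}$ and of the poles, which in both cases is an open disk. Since its period is nonzero, $\tau$ is not closed, so it joins the two zeroes. Contracting $\tau$ gives a diagram of the previous kind with one zero of order $2a$. Its involution rotates the cone at this zero through half the total angle.

To recover the diagram of $X$, one inserts $\tau$ in two of the half-disks that form this cone. These half-disks are opposite, because the two zeroes have the same order. The involution exchanges them, so it extends to the surface in which $\tau$ has length one. It then fixes the midpoint of $\tau$ and exchanges the zeroes.
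\end{proof}

\subsection{The obstructions}

\begin{prop}\label{prop:upper}
Suppose that $\cC$ contains a surface with a flag of length $r$.
\begin{enumerate}
\item We have $r\leq M(\mu)-1$.
\item If $r\geq2g$, then $\cC$ is standard.
\item If $g\geq2$, $m=2$ and $r\geq2g+p-2$, then $\cC$ is standard, and its parity, if defined, is $\varphi_0$.
\item If $g\geq2$ and $r\geq2g-1$, then $\cC$ is not a non-standard component of the kind described in Theorem \ref{thm:components}(2)(a) or (2)(b).
\item If $g\geq3$ is odd, $m=2$, $r\geq2g+p-3$ and $\varphi\neq\varphi_0$, then some group of zeroes has total order $g-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Flags can be shortened. In each case we use Proposition \ref{prop:normal} to put a surface of $\cC$ in normal form of the relevant length.

(1) Lemma \ref{lem:chain} gives $r\leq2g+1$. If $r=2g+1$, the curves $c_1,c_3,\dots,c_r$ cut $X$ into two planar parts with $g+1$ boundary components. By \eqref{eq:GB}, each has total order $g-1$. The line $c_{r+1}$ crosses their common boundary once, so each part contains a pole. Hence $p\geq2$ and $\mu$ is balanced.

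If $r=2g$ and $p=1$, apply the same lemma to $c_1,\dots,c_{r+1}$. By \eqref{eq:GB2}, the zeroes are divided into groups of total orders $g+k$ and $g+k'$. So $\mu$ is balanced.

(3) Let $r=2g+p-2$. If $p=1$, then $k=k'=0$, and \eqref{eq:arf2} applied to $c_1,\dots,c_{2g}$ gives $\varphi=T(g-1)$. If $p=2$, the chain $c_1,\dots,c_{2g+2}$ on $Y$ gives $\varphi=T(g+1)=T(g-1)+1$. In both cases $\varphi=\varphi_0$. If $\mu$ is of hyperelliptic type, Lemma \ref{lem:rigid} applies.

(2) Let $r=2g$. If $g=1$, the curves $c_1,c_2$ have index zero, so the rotation number is $N$. If $g\geq2$, we may assume $m\geq3$ by (3). For a pattern of even type, \eqref{eq:arf2} gives $\varphi=T(g)=\varphi_0$. For a pattern of hyperelliptic type, Lemma \ref{lem:rigid} applies.

(4) Let $r=2g-1$. In case (a), $g$ is even and $\varphi\neq T(g)=T(g-1)$. By Lemma \ref{lem:chain}(2), the curves $c_1,c_3,\dots,c_r$ bound a planar subsurface. It has total order $g-2$, and its complement has total order $g$. Each contains an end of $c_{r+1}$, hence a pole. This contradicts (a).

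In case (b), $\cC$ is non-standard of parity $\varphi_0$, so $\mu$ is of hyperelliptic type. Formula \eqref{eq:arf2} gives $T(g)=T(g-1)+gk$, so $k$ is odd. As $k+k'=2$, we get $k=k'$. By Lemma \ref{lem:rigid}, $\cC$ is standard, a contradiction.

(5) Let $r=2g+p-3$. If $p=1$, the chain $c_1,\dots,c_{2g-1}$ has $q(c_{2g-1})=0\equiv g-1$, and $\varphi\neq T(g-1)$. Lemma \ref{lem:chain}(2) gives a planar subsurface with $g$ boundary curves. By \eqref{eq:GB2}, its zeroes have total order $g-1$.

If $p=2$, apply the lemma to $c_1,\dots,c_{2g+1}$ on $Y$. Here $G=g+1$ is even and $\varphi_0=T(g+1)=T(G-1)$. We get a planar subsurface bounded by $g+1$ curves of index zero, and its zeroes have total order $g-1$.
\end{proof}

\section{Surfaces of maximal rank}

\subsection{Models}
A \emph{piece} is a compact translation surface, glued from rectangles with rational edges, whose boundary consists of two parallel unit segments called its \emph{sides}. The piece lies to the left of one side and to the right of the other. The ends of the sides form two \emph{corners}, of inner angles $\alpha\pi$ and $\beta\pi$; we say that the corners are $(\alpha,\beta)$. Either $\alpha$ and $\beta$ are even and the sides form a bigon, or they are odd and each side is a loop based at one corner.

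We use two operations. A \emph{step} glues two opposite edges of a new unit square to the two sides. The other two edges become the sides, and the corners become $(\alpha+1,\beta+1)$. To \emph{attach} a second piece, we glue one of its sides to one side of the first. The two remaining sides are the new sides.

Let $P_1$ be a unit square with two opposite edges identified, and let $P_r$ be obtained from it by $r-1$ steps. Our pieces are obtained from the following \emph{seeds} by steps. The subscript is the \emph{level}, and each step raises it by one.
\[
\begin{array}{l|l|c|c}
\text{seed}&\text{construction}&\text{corners of the seed}&\text{corners at level }r\\ \hline
P_1& &(1,1)&(r,r)\\
E^t_{2t}\ \ (t=1,2)&\text{attach }P_1\text{ to }P_{2t}&(4t+1,1)&(r+2t+1,\ r-2t+1)\\
D_3&\text{attach }P_2\text{ to }P_3&(7,3)&(r+4,\ r)\\
D'_3&\text{attach }P_3\text{ to }P_3&(3,3)&(r,r)
\end{array}
\]
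The piece $D'_r$ has one interior zero, of order two. In the other pieces, all the vertices of the squares are at the corners.

Next we define surfaces of infinite area that have two sides and two corners and carry the poles $-b_1,\dots,-b_p$.

\emph{The surface $W(e_1,e_2)$}, for $e_1,e_2\geq0$ with $e_1+e_2=m-2$. Take a differential on the sphere with the given poles and two marked points of orders $e_1,e_2$. A shortest path between the marked points is a straight segment, and we cut along it. The corners are $(2e_1+2,2e_2+2)$.

\emph{The surface $W(I,J)$}, for a partition of the poles into nonempty sets $I,J$ of total orders $-m_I,-m_J$. It consists of two disks, containing the poles of $I$ and of $J$ respectively. Each is bounded by a loop, and the corners are $(2m_I-1,2m_J-1)$. For one simple pole, the disk is a half-infinite cylinder. For one pole of order $-b\leq-2$, glue $2b-2$ half-planes cyclically, leave one boundary segment unglued, and identify its endpoints. For $s\geq2$ poles, glue such disks to all the edges but one of a convex $(s+1)$-gon.

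After rotating and rescaling, we can glue the sides of a piece $A$ to those of such a surface $W$. We call the result $A\cup W$ a \emph{model}. If the corners of $A$ and $W$ have the same parity, they are joined in pairs and form two zeroes. Otherwise all four corners form one zero, around which those of $A$ and $W$ alternate. The genus is read off from the orders. If $A$ has level $r$, the interiors of the pieces of levels $1,\dots,r$ used to build it form an arithmetic flag of length $r$.

\subsection{Breaking up the zeroes}

\begin{lem}\label{lem:break}
Let $X=A\cup W$ be a model of level $r$. For each zero $z$ located at a corner, choose a partition of its order. Suppose that every part $a'$ satisfies $2a'+1\geq\alpha_0$ whenever $\alpha_0\pi$ is the angle, in the seed, of a corner of $A$ located at $z$. Then $X$ is a limit of surfaces in which the zeroes are broken up according to these partitions, and which contain an arithmetic flag of length $r$.
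\end{lem}

The hypothesis is empty for the pieces $P_r$. For a partition with only one part there is nothing to do, and no hypothesis is needed.

\begin{proof}
We split off one part at a time. Let $z$ have order $a$, let $a'\leq a/2$ be the smallest part, and put $L=2a'+1$. Thus $L\leq a+1$, and the total angle at $z$ is $(2a+2)\pi$.

Suppose first that some corner of $A$ at $z$ has angle at least $L\pi$. Each step adds $\pi$ to this angle, so it was equal to $L\pi$ at some level $j\leq r$. Since $L$ is odd, the corner was then the base point of a loop. Attach a cylinder of small rational height along this loop before performing the remaining steps.

The old corner closes up into an interior zero of angle $(L+1)\pi$, that is, of order $a'$. It is replaced at level $j$ by a corner of angle $\pi$, which plays the role of the seed angle from now on. The other corner is not affected, and the flag persists. We recover $X$ as the height tends to zero.

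Suppose now that every corner of $A$ at $z$ has angle less than $L\pi$. There is a sector of angle $L\pi$ at $z$ that contains one such corner in its interior and is disjoint from the other, if there are two. Indeed, the complement of the other corner has angle greater than $(2a+2-L)\pi\geq L\pi$. Break up $z$ along this sector and its complement.

The two sides of $A$ persist as saddle connections, and each corner goes entirely to one of the new zeroes. The sides still bound a region without poles, so they have equal periods, and the angles of the corners are unchanged. Replace this region by the image of $A$ under a linear map close to the identity. We have split off a zero of order $a'$ and kept the flag.

In both cases the remaining zero is either located at a corner, and we repeat the argument, or it lies away from $A$. In the latter situation we break it up by the local surgery, which does not affect $A$.
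\end{proof}

A closed curve of $X^\circ$ keeps its index on the surfaces close to $X$. So the parity is preserved in Lemma \ref{lem:break} when all the parts are even. Moreover, if $X$ has one zero and is not in the hyperelliptic component, the nearby surfaces with two zeroes of equal orders are not in the hyperelliptic component either. Otherwise their involutions would pass to the limit.

\subsection{Invariants of the models}
In a piece of level $r$, let $c_j$ be the closed leaf through the centre of the $j$-th square, parallel to the sides of level $j$. Here the squares of attached pieces are not counted. Then $c_1,\dots,c_r$ is a chain of curves of index zero.

In $A\cup W(e_1,e_2)$, the chain extends by a curve $c_{r+1}$ that crosses $A$ from one side to the other and closes up around the first marked point. Its index is $\pm(e_1+1)$, so $q(c_{r+1})\equiv e_1$.

In $E^t_r$, the waist curve $d$ of the attached cylinder meets only $c_{2t+1}$. In $D_r$ and $D'_r$, the first two curves $d_1,d_2$ of the attached piece cross once. They miss the $c_j$, except that in $D_r$ the curve $d_2$ crosses $c_4$ once.

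\begin{lem}\label{lem:parity}
When their orders are even, the following models of genus $g\geq2$ have the parities indicated.
\[
\begin{array}{l|l}
P_{2g-1}\cup W(e_1,e_2)\ \text{ and }\ E^2_{2g-2}\cup W(e_1,e_2)&T(g-1)+ge_1\\
E^1_{2g-2}\cup W(0,m-2)&T(g)+1\\
E^2_{2g-1}\cup W(I,J)&T(g)\\
D_{2g-1}\cup W(I,J),\ \ D_{2g-2}\cup W(0,0),\ \text{ and }D_{2g-3}\cup W(0,0)\text{ for odd }g&T(g-1)+1
\end{array}
\]
The last line also holds with $D'$ in place of $D$.

Moreover, let $A^+$ be obtained from $A$ by one step. The model $A^+\cup W(I,J)$ with poles $(-1,-1)$ has the same zeroes as the model $A\cup W(0,0)$ with a double pole. When these zeroes are even, the two parities are opposite.
\end{lem}

\begin{proof}
For $P_{2g-1}$, apply \eqref{eq:arf2} to $c_1,\dots,c_{2g}$.

For $E^t$, the curves $d,c_1,\dots,c_{2g-1}$ form a basis of homology. Put $\kappa=q(c_{2g-1})$, which is $e_1$ at level $2g-2$ and $1$ at level $2g-1$. The plane spanned by $d$ and $c_{2t+1}$ has Arf invariant $q(c_{2t+1})$. Its orthogonal complement is spanned by the two mutually orthogonal chains
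\[
c_1,\dots,c_{2t-1},\,c_{2t}+d\qquad\text{and}\qquad c_{2t+2}+d,\,c_{2t+3},\dots,c_{2g-1},
\]
the second being empty if $t=g-1$. The classes containing $d$ have $q=0$. In both cases \eqref{eq:arf} gives
\[
\varphi=1+T(t-1)+T(g-t-3)+(g-t)\kappa.
\]
This is $T(g)+1+(g-1)\kappa$ for $t=1$, and $T(g-1)+g\kappa$ for $t=2$.

For $D$ and $D'$, use the basis $d_1,d_2,c_1,\dots,c_{2g-2}$. The plane spanned by $d_1,d_2$ has Arf invariant $1$. To make the chain orthogonal to it, we may have to replace $c_4$ by $c_4+d_1$. This does not change \eqref{eq:arf}, in which $q(c_4)$ has coefficient zero. Hence $\varphi=1+T(g-2)+(g-1)q(c_{2g-2})$, which is $T(g-1)+1$ in the cases listed.

For the last statement, the step and the half-infinite cylinders together add $2\pi$ to each corner of $A$, as $W(0,0)$ does. Glue the two half-infinite cylinders together. The chain then continues with curves $c_{r+1},c_{r+2},c_{r+3}$ of index zero. The last two span a plane of Arf invariant $1$. Its orthogonal complement is spanned by the other curves, with $c_{r+1}$ replaced by $c_{r+1}+c_{r+3}$. This class has $q=0$, so the complement is isomorphic to the quadratic space of $A\cup W(0,0)$.
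\end{proof}

\begin{lem}\label{lem:nonhyp}
Let $A\cup W$ be a model of genus $g\geq2$ with one zero, where $A=P_r$ or $A=E^t_r$. If it lies in a hyperelliptic component, then the two corners of $A$ are equal, and so are the two corners of $W$.
\end{lem}

\begin{proof}
The hyperelliptic involution acts by $-1$ on the homology of the closed surface, so it sends each cylinder to a parallel homologous one. Two distinct such cylinders, if non-separating, would cut the surface into two parts, each containing a zero. Hence every non-separating cylinder is preserved.

The piece $A$ is the closure of the union of the cylinders around $c_r,c_{r-2},\dots$, together with the one around $d$ for $E^t_r$ with $r$ even. Each of these curves crosses another closed curve once, so it is non-separating. Therefore $A$ is preserved. At the zero, the involution is the rotation through half the total angle. It thus exchanges the two corners of $A$, and also those of $W$.
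\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
The upper bound follows from Corollary \ref{cor:flags} and Proposition \ref{prop:upper}(1). For the lower bound, Lemmas \ref{lem:twist} and \ref{lem:break} reduce the problem to finding a model $P_r\cup W$ of level $r=M(\mu)-1$ whose zeroes break up into those of $\mu$.
\begin{itemize}
\item If $p=1$ and $\mu$ is not balanced, take $P_{2g-1}\cup W(0,m-2)$. It has one zero, of order $2g-2+m$.
\item If $p=1$ and $\mu$ is balanced, write the total orders of the two groups as $g+e_1$ and $g+e_2$. These are the orders of the two zeroes of $P_{2g}\cup W(e_1,e_2)$.
\item If $p\geq2$ and $\mu$ is not balanced, take $P_{2g}\cup W(I,J)$ for any $I,J$. It has one zero, of order $2g-2+m$.
\item If $p\geq2$ and $\mu$ is balanced, let $I,J$ be the sets of poles of the two groups. The zeroes of these groups have total orders $g-1+m_I$ and $g-1+m_J$. These are the orders of the two zeroes of $P_{2g+1}\cup W(I,J)$.\qedhere
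\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
The ranks form an interval by Proposition \ref{prop:interval}. The stated values are upper bounds for $\rho(\cC)$ by Corollary \ref{cor:flags} and Proposition \ref{prop:upper}. It remains to attain them.

\smallskip
\emph{Standard components.} If $M(\mu)>2g$, the surface built in the previous proof has a flag of length at least $2g$. It lies in the standard component by Proposition \ref{prop:upper}(2).

Suppose that $M(\mu)=2g$, so that $p=1$ and $\mu$ is not balanced. If $g=1$, then $n=1$ and there is no standard component. Let $g\geq2$; we may assume that the stratum is disconnected.

If $\mu$ is of hyperelliptic type, then $\mu=(2a,-2b)$. Take $P_{2g-1}\cup W(b-1,b-1)$, where $W$ is the form $z^{b-1}(1-z)^{b-1}dz$ cut along $[0,1]$. The map $z\mapsto1-z$ and the half-turns of the squares define an involution. It fixes the $2g-1$ centres of the squares, the midpoint of the identified edges of $P_1$, the zero and the pole. So this model is in the hyperelliptic component.

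Otherwise $\mu$ is of even type. We break up the zero of $P_{2g-1}\cup W(e_1,e_2)$, with $e_1=0$ if $m=2$ and $e_1=1$ if $m\geq4$. The parity is $\varphi_0$ by Lemma \ref{lem:parity}.

\smallskip
\emph{Genus one.} Let $\nu<N$ be a positive divisor of $N$. In $P_1\cup W(\nu-1,m-\nu-1)$, the curves $c_1,c_2$ have indices $0$ and $\pm\nu$. Breaking up the zero gives a surface of $\cH(\mu)$ with rotation number $\nu$ and rank at least $2$.

\smallskip
\emph{Non-standard components in genus $g\geq2$.} Suppose first that the poles are not $(-1,-1)$. We use the models below. The word ``split'' means that the division of the singularities in (2)(a), or the group of zeroes in (3), exists.
\[
\begin{array}{c|l|l|c}
m&\text{component}&\text{model}&\text{level}+1\\ \hline
\geq3&\text{no parity, or }\varphi=T(g-1)&P_{2g-1}\cup W(0,m-2)&2g\\
&g\text{ odd},\ \varphi=\varphi_0,\ m\geq6&P_{2g-1}\cup W(1,m-3)&2g\\
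&g\text{ odd},\ \varphi=\varphi_0,\text{ poles }(-2,-2)&E^2_{2g-1}\cup W(I,J)&2g\\
&g\text{ odd},\ \varphi=\varphi_0,\text{ pole }(-4)&E^2_{2g-2}\cup W(1,1)&2g-1\\
&g\text{ even},\ \varphi\neq\varphi_0,\text{ split}&D_{2g-1}\cup W(I,J)&2g\\
&g\text{ even},\ \varphi\neq\varphi_0,\text{ not split}&E^1_{2g-2}\cup W(0,m-2)&2g-1\\ \hline
2&g\text{ odd, no parity or }\varphi=\varphi_0&E^1_{2g-2}\cup W(0,0)&2g-1\\
&g\text{ even},\ \varphi\neq\varphi_0&E^1_{2g-2}\cup W(0,0)&2g-1\\
&g\text{ even},\ \varphi=\varphi_0&E^2_{2g-2}\cup W(0,0)&2g-1\\
&g\text{ odd},\ \varphi\neq\varphi_0,\text{ split}&D_{2g-2}\cup W(0,0)&2g-1\\
&g\text{ odd},\ \varphi\neq\varphi_0,\text{ not split}&D_{2g-3}\cup W(0,0)&2g-2
\end{array}
\]
These cases are exhaustive, and the last column is the value claimed for $\rho(\cC)$.

In the first split case, let $I$ be the set of poles of the group of total order $g$. The model has two zeroes, of orders $g+m_I$ and $g-2+m_J$, and we break them up into the zeroes of the two groups. In the second split case the model has zeroes of orders $g+1$ and $g-1$, which we treat in the same way. All the other models have one zero, of order $2g-2+m$.

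We check the hypothesis of Lemma \ref{lem:break}.
\begin{itemize}
\item For $E^1$, all parts must be at least $2$. This holds because $\mu$ is of even type, or has zeroes $(g,g)$ with $g\geq3$.
\item For $E^2$, all parts must be at least $4$. In these rows $\cC$ is non-standard of parity $\varphi_0$, so $\mu$ is of hyperelliptic type and each zero has order at least $g-1+m/2$. If $m=4$, then $g\geq3$. If $m=2$, the hyperelliptic component has parity $\varphi_0$ by Proposition \ref{prop:upper}(3) and the standard case. So $g\neq2$ by Section \ref{sec:moduli}, and $g\geq4$.
\item For $D$, the parts of the zero at the first corner must be at least $3$. They are even. If one of them equals $2$, we use $D'$ instead. Its interior zero provides this part, and the hypothesis holds for all the remaining ones.
\end{itemize}

We thus obtain surfaces of $\cH(\mu)$ with the required rank, and Lemma \ref{lem:parity} shows that they have the required parity. They are not in a hyperelliptic component. For the pieces $P$ and $E$, this follows from Lemma \ref{lem:nonhyp}. For $D$ and $D'$ with $m=2$, the parity is not that of the hyperelliptic component. For $D$ and $D'$ with $m\geq3$, the pattern is not of hyperelliptic type, since in such a pattern a group containing one of two poles has total order $-b$, $g-1$ or $2g-2+b$, never $g-2$. By Boissy's classification, these surfaces lie in $\cC$.

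Finally, suppose that the poles are $(-1,-1)$. In the last five rows of the table, replace $A\cup W(0,0)$ by $A^+\cup W(I,J)$. The zeroes are unchanged and the level increases by one. Both $\varphi_0$ and, by Lemma \ref{lem:parity}, the parity of the model change by one. The same verifications apply, and we obtain the values of (3) for $p=2$.
\end{proof}

\end{document}
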